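\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\vac{{\boldsymbol{1}}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\De{\Delta}
\def\Om{\Omega}
\def\d{\partial}
\def\lieh{{\mathfrak{h}}}
\def\F{\mathcal{F}}
\def\T{\mathcal{T}}

\begin{document}
\title[Lattice orbifolds of order two]{A direct classification of irreducible modules over lattice orbifolds of order two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be an isometry of order two of a positive-definite even lattice $Q$.
Bakalov and Elsinger determined the irreducible modules of the orbifold $V_Q^\sigma$ and showed that they come from twisted and untwisted modules of a lattice vertex algebra.
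We give a short proof of their theorem. It does not use the case $\sigma=-1$, the rationality of any orbifold, fusion rules, or tensor categories.
Instead, we show that the correlation functions attached to a $V_Q^\sigma$-module satisfy Euler differential equations, and we read off the twisted or untwisted module from their solutions.
\end{abstract}

\maketitle

\section{Introduction}\label{sintro}

The vertex algebras $V_Q$ attached to even lattices $Q$ are among the basic examples of the theory \cite{B,FLM}, and their twisted and untwisted modules are known explicitly \cite{D1,D2,BK}.
Further examples arise by taking the invariants $V^\si$ of an automorphism $\si$ of a vertex algebra $V$. Such an orbifold is one half of the moonshine module \cite{FLM}.
A guiding principle from conformal field theory \cite{DVVV} is that each irreducible $V^\si$-module should occur inside a twisted or untwisted $V$-module.

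For a positive-definite lattice and $\si=-1$, this was established by Dong--Nagatomo and Abe--Dong \cite{DN,AD} through extensive calculations in Zhu's algebra.
Bakalov and Elsinger \cite{BE} extended it to all isometries of order two. Their proof builds on the classification \cite{DN,AD}, the regularity \cite{A2,ABD,DJL} and the fusion rules \cite{A1,ADL} for $\si=-1$.
The principle now also follows from general theorems. One can combine the regularity of cyclic orbifolds \cite{Mi,CM} with the modular invariance argument of \cite{DRX}, or combine their $C_2$-cofiniteness \cite{Mi,R} with the theory of vertex tensor categories \cite{Mc}.

In this paper, we prove both theorems of \cite[Section 3.3]{BE} without using any of these results on orbifolds. In particular, we obtain a new proof for $\si=-1$.
The idea is the following. A matrix coefficient of a $V^\si$-module defines correlation functions for all fields of $V$, but at first only as formal series near the point $z_1=\dots=z_n=1$.
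Two fields on which $\si=-1$ together behave like a field of $V^\si$. Hence, after the poles are cleared, the sum $D_i+D_j$ of their Euler operators $D_i=z_i\d_{z_i}$ acts semisimply with finitely many integer eigenvalues. Given three such fields, we have
\begin{equation}\label{three}
2D_i=(D_i+D_j)+(D_i+D_l)-(D_j+D_l)\,.
\end{equation}
So the formal series is a Laurent polynomial in the $z_i^{1/2}$. The correlation functions can therefore be re-expanded at the origin, and this produces the required $V$-module.

The closest argument in the literature is due to Riesen \cite{R}. In his work on $C_2$-cofiniteness of orbifolds, he obtains differential equations by translating an invariant group of fields, and he adjoins auxiliary pairs of fields whose leading product is the vacuum. Both devices are used here. The case $t=0$ of Lemma \ref{lkey} and the proof of Proposition \ref{pc2} are essentially his argument for a group of order two; we need them only because the modules in \cite{BE} are not assumed to be graded. What appears to be new is the case $t=1$, where dilations replace translations, and its use to construct twisted modules. Recovering a module from its correlation functions is a classical method (see e.g.\ \cite{Z,GG}).

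Section \ref{sva} collects the background on twisted modules and lattice vertex algebras. The proof occupies Section \ref{sirr}, and Section \ref{sroot} illustrates the result for the root lattice $A_3$.

\section{Lattice vertex algebras and twisted modules}\label{sva}

Here we fix notation and state the standard facts that we need. For the basic theory, see \cite{FLM,LL}.

\subsection{Twisted modules}\label{stw}

Let $V=\bigoplus_{\De\ge0}V_\De$ be a vertex operator algebra with $V_0=\CC\vac$, and let $\si$ be an automorphism with $\si^2=1$.
We call $a\in V$ \emph{even} if $\si a=a$ and \emph{odd} if $\si a=-a$; no super signs are involved.
A \emph{homogeneous} vector $a$ is an even or odd vector with a definite weight $\De_a$. Then $a_{(n)}b$ has weight $\De_a+\De_b-n-1$, so it vanishes for $n\ge\De_a+\De_b$.

A \emph{$V$-module} is a vector space $W$ with fields $Y(a,z)=\sum a_{(k)}z^{-k-1}$, linear in $a\in V$, such that $Y(\vac,z)=1$, $a_{(k)}c=0$ for $c\in W$ and $k\gg0$, and
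\begin{equation}\label{borch}
\begin{split}
\sum_{j\ge0}&\binom mj (a_{(n+j)}b)_{(k+m-j)}c\\
&=\sum_{j\ge0}(-1)^j\binom nj\bigl(a_{(m+n-j)}b_{(k+j)}-(-1)^n b_{(k+n-j)}a_{(m+j)}\bigr)c
\end{split}
\end{equation}
for all $k,m,n\in\ZZ$. No grading on $W$ is assumed. In a \emph{$\si$-twisted module}, the modes of odd vectors are indexed by $\frac12+\ZZ$ instead, and $m,k$ in \eqref{borch} range over the index sets of $a,b$. The next lemma is well known (cf.\ \cite{Li1,BM}).

\begin{lemma}\label{lcrit}
In both cases, \eqref{borch} is equivalent to the following two identities for homogeneous\/ $a,b$, where\/ $N=\De_a+\De_b$ and\/ $r\ge0${\rm:}
\begin{gather}
(z-w)^N[Y(a,z),Y(b,w)]=0\,,\label{loc}\\
\frac1{r!}\,\d_z^r\Bigl((z-w)^N Y(a,z)Y(b,w)c\Bigr)\Big|_{z=w}=Y(a_{(N-1-r)}b,w)c\,.\label{ope}
\end{gather}
\end{lemma}
\begin{proof}
For $n\ge N$, the left side of \eqref{borch} vanishes, and these cases amount to \eqref{loc}.
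Assume \eqref{loc} and let $n=N-1-r$. After multiplying by $w^{-k-1}$ and summing over $k$, identity \eqref{borch} reads
\[
\sum_{j=0}^r\binom mj w^{m-j}\,Y(a_{(n+j)}b,w)c=\frac1{r!}\,\d_z^r\bigl(z^m G\bigr)\big|_{z=w}\,,
\]
where $G=(z-w)^NY(a,z)Y(b,w)c$. By the Leibniz rule and induction on $r$, these equations are equivalent to \eqref{ope}.
\end{proof}

For a twisted or untwisted module $X$, let $X\circ\si$ be the same space with the fields $Y(\si a,z)$. An involution $\phi$ of $X$ is \emph{compatible} if $\phi\, Y(a,z)=Y(\si a,z)\phi$ for all $a$. The following facts go back to \cite{DM}.

\begin{lemma}\label{lcliff}
Let\/ $X$ be a twisted or untwisted\/ $V$-module.
\begin{enumerate}[$(i)$]
\item The submodule generated by\/ $c\in X$ is spanned by the vectors\/ $a_{(k)}c$.
\item Suppose\/ $X$ is irreducible. If\/ $X\not\cong X\circ\si$, then\/ $X$ is irreducible over\/ $V^\si$. Otherwise\/ $X$ has a compatible involution, and its nonzero eigenspaces\/ $X^\pm$ are irreducible over\/ $V^\si$.
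\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ Choose $m$ with $a_{(m+j)}c=0$ for all $j\ge0$. Then \eqref{borch} and descending induction on $k$ show that every $a_{(m+n)}b_{(k)}c$ lies in this span.

$(ii)$ If $X\not\cong X\circ\si$ and $c\ne0$, then $(c,c)$ generates $X\oplus(X\circ\si)$. Applying $(i)$ and adding the two components, we see that the vectors $(a+\si a)_{(k)}c$ span $X$.
If $X\cong X\circ\si$, Schur's lemma lets us rescale the isomorphism to an involution. For $0\ne c\in X^\pm$, part $(i)$ shows that the vectors $a_{(k)}c$ with $a$ even span $X^\pm$.
\end{proof}

\subsection{Lattice vertex algebras}\label{slat}

Let $Q$ be a positive-definite even lattice with dual lattice $Q^*$, and let $\lieh=\CC\otimes_\ZZ Q$.
Choose a bimultiplicative map $\ep\colon Q\times Q\to\{\pm1\}$ with $\ep(\al,\al)=(-1)^{|\al|^2/2}$, so that $\ep(\al,\be)\ep(\be,\al)=(-1)^{(\al|\be)}$.
Then $V_Q=\F\otimes\CC_\ep[Q]$, where $\F$ is the Fock space of $\lieh$ and $e^\al e^\be=\ep(\al,\be)e^{\al+\be}$. We regard $\lieh$ as a subspace of weight one in $V_Q$.

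For an isometry $\si$ of $Q$ of order two, put
\[
\al_\pm=\pi_\pm(\al)=\tfrac12(\al\pm\si\al)\,,\qquad L_\pm=Q\cap\pi_\pm(\lieh)\,,\qquad L=L_+\oplus L_-\,.
\]
Then $2Q\subseteq L$ and $\pi_\pm(Q^*)\subseteq L_\pm^*$, and $\pi_\pm$ induces an isomorphism $Q/L\cong\pi_\pm(Q)/L_\pm$.
One lifts $\si$ to $V_Q$ by its natural action on $\F$ and by $\si(e^\al)=\eta(\al)e^{\si\al}$, where the signs $\eta(\al)$ satisfy
\begin{equation}\label{eta}
\eta(\al+\be)\,\ep(\si\al,\si\be)=\eta(\al)\eta(\be)\,\ep(\al,\be)\,.
\end{equation}
Since $\si\al\equiv\al \pmod{2Q}$ for $\al\in L$, the restriction of $\eta$ to $L$ is a character. It is trivial on $2Q$ by \eqref{eta}, so it extends to a character of $Q/2Q$. Multiplying $\eta$ by this extension, we arrange that $\eta=1$ on $L$. Then
\[
V_L^\si\cong V_{L_+}\otimes V_{L_-}^+\,,
\]
where $V_{L_-}^+$ is the even part of $V_{L_-}$.

Taking $\be=\si\al$ in \eqref{eta} gives $\si^2(e^\al)=(-1)^{(\al|\si\al)}e^\al$. As observed in \cite{BE}, replacing $Q$ by the sublattice on which this sign is $+1$ does not change $V_Q^\si$. From now on we therefore assume, as in the theorems of \cite{BE}, that
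\begin{equation}\label{hyp}
(\al|\si\al)\in2\ZZ\,,\qquad \al\in Q\,.
\end{equation}
Then $\si^2=1$ on $V_Q$, and $|\al_\pm|^2\in\ZZ$ for all $\al\in Q$.

\subsection{Modules over lattice vertex algebras}\label{smod}

By \cite{D1,DLM1,BK}, all untwisted and $\si$-twisted $V_Q$-modules are direct sums of irreducible ones, which are as follows.
The untwisted ones are $V_{\nu+Q}=\F\otimes\CC_\ep[Q]e^\nu$ for $\nu\in Q^*$.

The twisted ones have the form $\F_\si\otimes\Om$. Here $\F_\si$ is the Fock space in which $\pi_+(\lieh)$ has modes in $\ZZ$ and $\pi_-(\lieh)$ has modes in $\frac12+\ZZ$. The space $\Om=\bigoplus_{\la\in\pi_+(Q^*)}\Om_\la$ is graded by the weights of the zero modes. It carries operators $U_\al\colon\Om_\la\to\Om_{\la+\al_+}$ $(\al\in Q)$ with $U_0=1$ and
\begin{align}
U_\al U_\be&=\ep(\al,\be)\,4^{(\al_-|\be_-)}\,U_{\al+\be}\,,\label{u1}\\
\eta(\al)\,U_{\si\al}&=(-1)^{|\la+\al_+|^2-|\la|^2}\,U_\al\qquad\text{on }\Om_\la\,,\label{u2}
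\end{align}
and it has no nonzero proper graded subspace invariant under them. On $\F_\si\otimes\Om_\la$,
\begin{equation}\label{vo}
Y(e^\al,z)=\exp\Bigl(\sum_{n<0}\al_n\frac{z^{-n}}{-n}\Bigr)\exp\Bigl(\sum_{n>0}\al_n\frac{z^{-n}}{-n}\Bigr)\otimes U_\al\, z^{(\al|\la)-|\al_-|^2/2}\,.
\end{equation}

For the lattice $L_-$, on which $\si=-1$, the space $\Om$ is determined by the scalars $\chi(U_\be)$ through which the central operators $U_\be$ $(\be\in L_-\cap 2L_-^*)$ act \cite{D2}. It is then denoted $T_\chi$, the twisted module is denoted $V_{L_-}^{T_\chi}$, and $V_{L_-}^{T_\chi,\pm}$ are the eigenspaces of $\si\otimes1$. For $\mu\in L_-^*$, we write $T_\chi^{(\mu)}$ for the space with central character $U_\be\mapsto(-1)^{(\be|\mu)}\chi(U_\be)$.

\section{Irreducible modules over the orbifold}\label{sirr}

Throughout this section, $V=V_Q$ and \eqref{hyp} holds. We fix $h\in\pi_-(\lieh)$ with $(h|h)=1$. Thus $h$ is odd, $\De_h=1$, and $h_{(1)}h=\vac$.

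\subsection{Differential equations for correlation functions}\label{sde}

Let $t\in\{0,1\}$. We say that a linear functional $\xi$ on $V$ has \emph{type $t$} if it vanishes on odd vectors and
\begin{equation}\label{type}
(1+tx)^{\De_u}\,\xi\bigl(Y(u,x)v\bigr)\in\CC[x^{-1}]
\end{equation}
for all homogeneous even $u,v$. Then \eqref{type} holds for all $v\in V$, since it is trivial for odd $v$. Functionals of type $0$ will come from the $C_2$-quotient of $V^\si$, and those of type $1$ from $V^\si$-modules.

For homogeneous $a_1,\dots,a_n\in V$ of weights $\De_1,\dots,\De_n$, set
\begin{gather*}
\Pi=\prod_{i<j}(x_i-x_j)^{\De_i+\De_j}\,,\\
\Phi(a_1,\dots,a_n)=\Pi\,Y(a_1,x_1)\cdots Y(a_n,x_n)\vac\,,\qquad \Psi=\xi(\Phi)\,.
\end{gather*}
By \eqref{loc}, the fields commute in the presence of $\Pi$. Moving any one of them next to $\vac$, we see that $\Phi$ and $\Psi$ are power series in $x_1,\dots,x_n$. Permuting the pairs $(a_i,x_i)$ changes $\Psi$ and $\Pi$ by the same sign. Moreover, \eqref{ope} and $h_{(1)}h=\vac$ give
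\begin{equation}\label{hh}
\Psi(a_1,\dots,a_n,h,h)\big|_{x_{n+1}=x_{n+2}=x}=\Psi(a_1,\dots,a_n)\prod_{i=1}^n(x_i-x)^{2\De_i+2}\,.
\end{equation}

\begin{lemma}\label{lkey}
Let\/ $\xi$ have type\/ $t$. Put\/ $z_i=1+tx_i$, $D_i=z_i\d_{x_i}$, and\/ $P(s)=s(s-t)\cdots(s-dt)$, where\/ $d=\deg\Pi$.
\begin{enumerate}[$(i)$]
\item If\/ $a_i$ is even, then\/ $P(D_i+t\De_i)\Psi=0$.
\item If\/ $a_i$ and\/ $a_j$ are odd and\/ $i\ne j$, then\/ $P(D_i+D_j)\Psi=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry, we may take $i=1$ and $j=2$. Note that the operator $P((1+tx)\d_x)$ kills all polynomials in $x$ of degree at most $d$.

$(i)$ We have $\Psi=q\,\xi\bigl(Y(a_1,x_1)\Phi(a_2,\dots,a_n)\bigr)$, where $q$ is a polynomial of degree at most $d$.
By \eqref{type}, no power of $x_1$ higher than $x_1^d$ occurs in $z_1^{\De_1}\Psi$. Hence $0=P(D_1)z_1^{\De_1}\Psi=z_1^{\De_1}P(D_1+t\De_1)\Psi$.

$(ii)$ Let $N=\De_1+\De_2$ and $v=\Phi(a_3,\dots,a_n)\in V[[x_3,\dots,x_n]]$. Then
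\[
\Psi=q\,\xi\bigl((x_1-x_2)^N\,Y(a_1,x_1)Y(a_2,x_2)v\bigr)\,,
\]
again with $\deg q\le d$. Replace the variable $x_1$ by $y$, where $x_1=x_2+z_2y$. This is an invertible change of formal coordinates. Since $D_1+D_2$ kills $y=(x_1-x_2)/z_2$, it becomes $z_2\d_{x_2}$ in the new coordinates. By \eqref{ope} and Taylor's formula,
\[
\Psi=q\sum_{r\ge0}y^r\,z_2^r\,\xi\bigl(Y(u_r,x_2)v\bigr)\,,\qquad u_r={a_1}_{(N-1-r)}a_2\,,
\]
in $\CC(\!(x_2)\!)[[y,x_3,\dots,x_n]]$. The vector $u_r$ is even and has weight exactly $r$. So by \eqref{type} the sum contains no positive powers of $x_2$, while $q$ still has degree at most $d$ in $x_2$. As $\Psi$ is a power series, it is a polynomial of degree at most $d$ in $x_2$ in the new coordinates. Therefore $P(z_2\d_{x_2})\Psi=0$.
\end{proof}

\subsection{The case $t=0$}\label{st0}

A $V^\si$-module is \emph{graded} if $M=\bigoplus_{n\ge0}M_n$ with $u_{(k)}M_n\subseteq M_{n+\De_u-k-1}$. The only purpose of this subsection is to show that irreducible modules are graded. Write $C_2(V)$ for the span of all $a_{(-k)}b$ with $k\ge2$. We use three standard results.
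\begin{enumerate}[(a)]
\item The space $V_Q/C_2(V_Q)$ is finite-dimensional \cite[Section 12]{DLM2}.
\item Let $E_p$ be the span of all ${a_1}_{(-1-n_1)}\cdots{a_r}_{(-1-n_r)}b$ with $n_i\ge0$ and $\sum n_i\ge p$. Then $A=\bigoplus_{p\ge0}E_p/E_{p+1}$ is a commutative associative algebra under $a_{(-1)}b$, with derivation $\d a=a_{(-2)}\vac$. As a differential algebra, it is generated by $E_0/E_1=V/C_2(V)$ \cite{Li2}.
\item If a vertex operator algebra $U=\CC\vac\oplus\bigoplus_{\De>0}U_\De$ satisfies $\dim U/C_2(U)<\infty$, then every irreducible $U$-module is graded \cite[Corollary 5.7]{ABD}.
\end{enumerate}

\begin{proposition}[cf.\ \cite{Mi,R}]\label{pc2}
The space\/ $V^\si/C_2(V^\si)$ is finite-dimensional. Hence every irreducible\/ $V^\si$-module is graded.
\end{proposition}
\begin{proof}
Put $C=C_2(V^\si)$. Any functional $\xi$ that vanishes on $C$ and on odd vectors has type $0$. Let $a,b$ be homogeneous and odd. By Lemma \ref{lkey}, $\Psi(a,b,h,h)$ is killed by $(\d_{x_i}+\d_{x_j})^{d+1}$ for all $i\ne j$, where $d$ does not depend on $\xi$.
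By \eqref{three}, four of the operators $\d_{x_i}+\d_{x_j}$ form a basis of the constant vector fields. Hence $\Psi(a,b,h,h)$ is a polynomial of degree at most $4d$. By \eqref{hh}, so is $\Psi(a,b)$, and thus $\xi(Y(a,x_1)Y(b,x_2)\vac)$ has no terms of total degree greater than $4d$. Since $\xi$ was arbitrary,
\begin{equation}\label{quad}
a_{(-1-i)}b_{(-1-j)}\vac\in C\qquad\text{for}\quad i+j>4d\,.
\end{equation}

The filtration in (b) is $\si$-invariant and finite in each weight. Since $u_{(-1)}C\subseteq C$ for even $u$, the associated graded space $J$ of $C$ is an ideal of $A^\si$, and $\dim V^\si/C=\dim A^\si/J$.
By (a) and (b), $A$ is generated as a differential algebra by finitely many homogeneous elements of $V/C_2(V)$ of positive weight, and these are nilpotent. Their derivatives are nilpotent too, because $\d^n(a^n)\equiv n!\,(\d a)^n$ modulo $a$.
The algebra $A^\si$ is generated by the elements $\d^iu$ and $\d^ia\,\d^jb$, where $u$ is an even generator and $a,b$ are odd ones. The former lie in $J$ for $i\ge1$, and the latter for large $i+j$ by \eqref{quad}. So $A^\si/J$ is generated by finitely many nilpotent elements, and is finite-dimensional. Now apply (c).
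\end{proof}

\subsection{The case $t=1$}\label{st1}

In this subsection, $\xi$ has type $1$, and $z_i^k$ denotes the binomial series $(1+x_i)^k$. The monomials $z_1^{k_1}\cdots z_n^{k_n}$ are linearly independent, and every common eigenvector of $D_1,\dots,D_n$ in $\CC[[x_1,\dots,x_n]]$ is a multiple of one of them.

\begin{proposition}\label{palg}
The series\/ $\Psi(a_1,\dots,a_n)$ is a finite linear combination of monomials\/ $z_1^{k_1}\cdots z_n^{k_n}$ with\/ $k_i\ge-3\De_i-2$. In each monomial, the exponents of the even entries are integers, and those of the odd entries lie either all in\/ $\ZZ$ or all in\/ $\frac12+\ZZ$.
\end{proposition}
\begin{proof}
If all entries are even, this follows from Lemma \ref{lkey}$(i)$. Otherwise $\widetilde\Psi=\Psi(a_1,\dots,a_n,h,h)$ has at least three odd entries.
The operators $D_i+\De_i$ and $D_i+D_j$ of Lemma \ref{lkey} commute, and $P$ has simple roots. So $\widetilde\Psi$ is a finite sum of common eigenvectors of these operators, with eigenvalues in $\ZZ_{\ge0}$. By \eqref{three}, these are eigenvectors of every $D_i$. Hence $\widetilde\Psi$ is a finite sum $\sum c_k\,z_1^{k_1}\cdots z_{n+2}^{k_{n+2}}$, in which $k_i+\De_i\in\ZZ_{\ge0}$ for each even entry and $k_i+k_j\in\ZZ_{\ge0}$ for any two distinct odd entries.

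In particular $k_{n+1}+k_{n+2}\in\ZZ_{\ge0}$, so both sides of \eqref{hh} are polynomials in $x$. Evaluating at $x=-1$, we get
\[
\Psi(a_1,\dots,a_n)\prod_{i=1}^n z_i^{2\De_i+2}=\sum_{k_{n+1}+k_{n+2}=0}c_k\,z_1^{k_1}\cdots z_n^{k_n}\,.
\]
In each term on the right, $2k_i=(k_i+k_{n+1})+(k_i+k_{n+2})\in\ZZ_{\ge0}$ whenever $a_i$ is odd. All the claims follow.
\end{proof}

\begin{proposition}\label{prec}
There exist a\/ $V^\si$-module\/ $W$, a vector\/ $w_0\in W$, and a functional\/ $\tau$ on\/ $W$ such that
\begin{equation}\label{onept}
\tau\bigl(Y(u,z)w_0\bigr)=\xi(u)\,z^{-\De_u}
\end{equation}
for all homogeneous even\/ $u$. Moreover, $W$ has a submodule\/ $W'$ which is the restriction of a\/ $\si$-twisted\/ $V$-module, and\/ $W/W'$ is the restriction of an untwisted\/ $V$-module.
\end{proposition}
\begin{proof}
Since $x_i-x_j=z_i-z_j$, Proposition \ref{palg} shows that
\[
F(a_1,\dots,a_n)=\Psi/\Pi\quad\text{lies in}\quad\CC\bigl[z_i^{\pm1/2},(z_i-z_j)^{-1}\bigr]\,.
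\]
This function is invariant under permutations of the pairs $(a_i,z_i)$. It is determined by its expansion in the domain $|x_1|>\dots>|x_n|$, which is $\xi(Y(a_1,x_1)\cdots Y(a_n,x_n)\vac)$.
Hence deleting an entry $\vac$ does not change $F$. For the same reason, \eqref{ope} in $V$ gives, with $N=\De_1+\De_2$,
\begin{equation}\label{fope}
\frac1{r!}\,\d_{z_1}^r\Bigl((z_1-z_2)^NF(a_1,a_2,a_3,\dots)\Bigr)\Big|_{z_1=z_2}=F({a_1}_{(N-1-r)}a_2,a_3,\dots)\,.
\end{equation}
By symmetry, the same holds for any two adjacent entries.

We now expand $F$ at the origin instead. Let $\T$ be the tensor algebra of $\bigoplus_{k\in\frac12\ZZ}V$. Denote by $a_{[k]}$ the copy of $a$ in the $k$-th summand, and put $a(z)=\sum_k a_{[k]}z^{-k-1}$. A \emph{word} is a product of elements $a_{[k]}$ with $a$ homogeneous. Define a functional $\tau$ on $\T$ by $\tau(1)=\xi(\vac)$ and
\begin{equation}\label{tau}
\tau\bigl(a_1(z_1)\cdots a_n(z_n)\bigr)=F(a_1,\dots,a_n)\,,
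\end{equation}
where $(z_i-z_j)^{-1}$ is expanded in nonnegative powers of $z_j$ for $i<j$. Let
\[
W=\T/\{q\in\T\,|\,\tau(\T q)=0\}\,,
\]
and let $w_0$ be the image of $1$. Then $W$ is a left $\T$-module, $\tau$ descends to $W$, and a vector $w\in W$ is zero as soon as $\tau(pw)=0$ for all words $p$. We set $Y(a,z)=a(z)$ on $W$.

First, these series are fields. By Proposition \ref{palg}, the total degree of \eqref{tau} in its last $r$ variables is at least
\[
-\sum_{i>n-r}(3\De_i+2)-\sum_{n-r<i<j}(\De_i+\De_j)\,,
\]
because the other factors of $1/\Pi$ contribute only nonnegative powers of these variables. This bound does not depend on the preceding entries. Hence ${b_1}_{[k_1]}\cdots{b_r}_{[k_r]}w_0=0$ for fixed $b_1,\dots,b_r$ and large $k_1+\dots+k_r$. In particular, $a_{[k]}w=0$ for $k\gg0$.

Next, $Y(\vac,z)=1$ because entries $\vac$ can be deleted. Once the pole between two adjacent variables has been cleared, the expansion in \eqref{tau} does not depend on their order, and it commutes with differentiating and equating them. So the symmetry of $F$ and \eqref{fope} show that \eqref{loc} and \eqref{ope} hold on $W$.

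Finally, consider a word that contains a nonintegral mode of an even vector, or contains both an integral and a nonintegral mode of odd vectors. By Proposition \ref{palg}, $\tau$ vanishes on all such words, so they act as zero on $W$.
Let $W'$ be the span of the vectors $pw_0$, where $p$ is a word containing a nonintegral mode of an odd vector. This is a $\T$-submodule. Odd vectors have only nonintegral modes on $W'$, and only integral modes on $W/W'$. By Lemma \ref{lcrit}, $W$ is a $V^\si$-module, $W'$ is a $\si$-twisted $V$-module, and $W/W'$ is an untwisted $V$-module.

To check \eqref{onept}, note that $(1+x)^{\De_u}\xi(Y(u,x)\vac)$ lies in both $\CC[[x]]$ and $\CC[x^{-1}]$. It is therefore the constant $\xi(u)$, and $F(u)=\xi(u)z^{-\De_u}$.
\end{proof}

\subsection{Irreducible modules over $V_Q^\si$}\label{smain}

We can now prove the main theorem.

\begin{theorem}\label{tmain}
Let\/ $Q$ be a positive-definite even lattice with an isometry\/ $\si$ of order two satisfying \eqref{hyp}. Then every irreducible\/ $V_Q^\si$-module\/ $M$ embeds in an irreducible untwisted or\/ $\si$-twisted\/ $V_Q$-module\/ $X$. More precisely, $M\cong X$ if\/ $X\not\cong X\circ\si$, and\/ $M$ is isomorphic to\/ $X^+$ or\/ $X^-$ otherwise.
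\end{theorem}
\begin{proof}
By Proposition \ref{pc2}, $M$ is graded, and we may assume that $M_0\ne0$. Choose $v_0\in M_0$ and a functional $f$ on $M$ with $f(v_0)=1$ and $f(M_n)=0$ for $n>0$. Define $\xi$ to be zero on odd vectors, and put $\xi(u)=f(u_{(\De_u-1)}v_0)$ for homogeneous even $u$. Then
\begin{equation}\label{xi}
f\bigl(Y(u,z)v_0\bigr)=\xi(u)\,z^{-\De_u}\,.
\end{equation}

The usual computation for Zhu's algebra \cite{Z} shows that $\xi$ has type $1$. Indeed, for $r\ge1$, apply $f$ to \eqref{borch} with
\[
(a,b,c)=(u,v,v_0)\,,\qquad m=\De_u\,,\quad n=-r-1\,,\quad k=\De_v+r-1\,.
\]
The left side becomes the coefficient of $x^r$ in $(1+x)^{\De_u}\xi(Y(u,x)v)$. The right side becomes zero, because $u_{(m+j)}v_0=0$ and $u_{(m+n-j)}$ raises the degree by $r+j>0$.

Take $W$, $w_0$ and $\tau$ from Proposition \ref{prec}, and let $S$ be the $V^\si$-submodule of $W\oplus M$ generated by $(w_0,v_0)$. By \eqref{onept}, \eqref{xi} and Lemma \ref{lcliff}$(i)$ applied to $V^\si$, the functional $(\tau,-f)$ vanishes on $S$. It does not vanish on the irreducible module $0\oplus M$, so $S\cap(0\oplus M)=0$. Thus $S$ embeds in $W$ and maps onto $M$.

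It follows that $M$ is a subquotient of $W'$ or of $W/W'$. By Section \ref{smod} and Lemma \ref{lcliff}$(ii)$, both are direct sums of irreducible $V^\si$-modules of the form $X$ or $X^\pm$. Hence $M$ is isomorphic to one of these.
\end{proof}

\subsection{Restriction to $V_L^\si$}\label{srestr}

The explicit list of \cite{BE} is now obtained by decomposing $X$. The signs in that list depend on normalizations, which we fix first.
Choose sets of representatives $\Gamma$ for $Q/L$ and $R$ for $L_-^*/\pi_-(Q)$, both containing $0$. Each coset of $L_-$ in $L_-^*$ has a unique representative $\rho=\ga_-+\mu$ with $\ga\in\Gamma$ and $\mu\in R$.

When $2\mu\in L_-$, the modules $V_{\rho+L_-}^\pm$ are the eigenspaces of the compatible involution $\theta$ of $V_{\rho+L_-}$ that exchanges $e^\rho$ and $e^{-\rho}$. Which one is called $+$ depends on the sign of the vector $e^{-\rho}$. We choose $\kappa_\mu$ with $\kappa_\mu^2=\ep(2\mu,2\mu)$ and $\kappa_0=1$, and take
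\begin{equation}\label{norm}
e^{-\rho}=\kappa_\mu\,\bigl(e^{\si\ga}e^{-2\mu}(e^\ga)^{-1}\bigr)\,e^\rho\,,
\end{equation}
where the product in parentheses is $\pm e^{-2\rho}\in\CC_\ep[L_-]$. For $\mu=0$, this is the convention $e^\ga=e^{\ga_+}\otimes e^{\ga_-}$, $e^{\si\ga}=e^{\ga_+}\otimes e^{-\ga_-}$ of \cite{BE}.

For $\ga\in\Gamma$, we have $2\ga_-\in L_-\cap2L_-^*$. By \eqref{u1} and \eqref{u2}, a central character satisfies $\chi(U_{\pm2\ga_-})=s(2\ga_-)\,2^{-|2\ga_-|^2}$ for some sign $s(2\ga_-)$. We put
\[
c_\chi(\ga_-)=\ep(\ga,2\ga_-)\,s(2\ga_-)\,.
\]
In \cite{BE}, the first factor appears as $\ep(\ga_-,2\ga_-)$, which requires a choice of extension of $\ep$ beyond $Q$. A formula for the resulting signs that involves no choices is given in \eqref{free} below.

\begin{theorem}\label{tlist}
Under the hypotheses of Theorem \ref{tmain}, the restriction of an irreducible\/ $V_Q^\si$-module to\/ $V_L^\si\cong V_{L_+}\otimes V_{L_-}^+$ has one of the forms
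\begin{align}
&\bigoplus_{\ga\in\Gamma}V_{\ga_++\la+L_+}\otimes V_{\ga_-+\mu+L_-}&&(2\mu\notin L_-)\,,\label{l1}\\
&\bigoplus_{\ga\in\Gamma}V_{\ga_++\la+L_+}\otimes V_{\ga_-+\mu+L_-}^{\epsilon\eta(\ga)}&&(2\mu\in L_-)\,,\label{l2}\\
&\bigoplus_{\ga\in\Gamma}V_{\ga_++\la+L_+}\otimes V_{L_-}^{T_\chi^{(\ga_-)},\,\epsilon_\ga}&&(\epsilon_\ga=\epsilon\,\eta(\ga)\,c_\chi(\ga_-))\,.\label{l3}
\end{align}
Here\/ $\la\in L_+^*$, $\mu\in R\subseteq L_-^*$, $\epsilon\in\{\pm\}$, and\/ $\chi$ is a central character for\/ $L_-$.
\end{theorem}
\begin{proof}
Let $X$ be as in Theorem \ref{tmain}. Suppose first that $X=V_{\nu+Q}$. We choose $\nu$ in its coset so that $\mu=\nu_-$ lies in $R$, and put $\la=\nu_+$. As a $V_L$-module,
\[
X=\bigoplus_{\ga\in\Gamma}V_{\ga+\nu+L}\cong\bigoplus_{\ga\in\Gamma}V_{\ga_++\la+L_+}\otimes V_{\ga_-+\mu+L_-}\,,
\]
where $e^\ga e^\nu$ corresponds to $e^{\ga_++\la}\otimes e^{\ga_-+\mu}$. If $2\mu\notin L_-$, then $X$ and $X\circ\si$ have different $\lieh$-weights, and we obtain \eqref{l1}.
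If $2\mu\in L_-$, then $\si\nu=\nu-2\mu$ lies in $\nu+Q$, and
\[
\phi(g\otimes e^\al e^\nu)=\kappa_\mu\,\si(g)\otimes\si(e^\al)\,e^{-2\mu}e^\nu\qquad(g\in\F,\ \al\in Q)
\]
is a compatible involution of $X$. By \eqref{norm}, it agrees with $\eta(\ga)(1\otimes\theta)$ on $e^\ga e^\nu$. This vector generates the summand indexed by $\ga$, so they agree on the whole summand. Hence $X^\epsilon$ is given by \eqref{l2}.

Now let $X=\F_\si\otimes\Om$, and choose $\la$ with $\Om_\la\ne0$. Since $\Om$ is irreducible, $\Om_\la$ is irreducible under the $U_\be$ with $\be\in L_-$, say $\Om_\la=T_\chi$, and
\[
\Om=\bigoplus_{\ga\in\Gamma}\,\bigoplus_{\al\in L_+}U_\al U_\ga\Om_\la\,.
\]
For $\be\in L_-$, we have $U_\be U_\ga=(-1)^{(\be|\ga_-)}U_\ga U_\be$, so $U_\ga\Om_\la\cong T_\chi^{(\ga_-)}$. By \eqref{vo},
\[
X\cong\bigoplus_{\ga\in\Gamma}V_{\ga_++\la+L_+}\otimes V_{L_-}^{T_\chi^{(\ga_-)}}
\]
as a twisted $V_L$-module. Let $\psi$ act on $\Om_{\la'}$ as $(-1)^{|\la'|^2-|\la|^2}$. By \eqref{u2}, $\psi U_\al=\eta(\al)U_{\si\al}\psi$. Hence $\si\otimes\psi$ is a compatible involution, and $\psi$ commutes with $U_\al$ for $\al\in L_+$. For $w\in\Om_\la$, relation \eqref{u1} gives
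\begin{align*}
\psi\, U_\ga w=\eta(\ga)\,U_{\si\ga}w&=\eta(\ga)\,\ep(\ga,2\ga_-)\,2^{|2\ga_-|^2}\,U_\ga U_{-2\ga_-}w\\
&=\eta(\ga)\,c_\chi(\ga_-)\,U_\ga w\,.
\end{align*}
Therefore $X^\epsilon$ is given by \eqref{l3}.
\end{proof}

The definition of $\psi$ also shows that the signs in \eqref{l3} are
\begin{equation}\label{free}
\epsilon_\ga=\epsilon\,(-1)^{|\ga_++\la|^2-|\la|^2}\,.
\end{equation}

\section{The $A_3$ root lattice}\label{sroot}

We illustrate the signs with one of the examples of \cite{BE}. Let $Q$ be the root lattice with simple roots $\al_1,\al_2,\al_3$, and let $\si$ exchange $\al_1$ and $\al_3$ and fix $\al_2$. With $\al=\al_1+\al_3$ and $\be=\al_1-\al_3$, we have
\[
L_+=\ZZ\al+\ZZ\al_2\,,\qquad L_-=\ZZ\be\,,\qquad\Gamma=\{0,\al_1\}\,.
\]
Take $\ep(\al_i,\al_j)=-1$ exactly when $i=j$ or $j=2$. This cocycle is $\si$-invariant, so we can take $\eta=1$.

The group $Q^*/Q$ is cyclic of order $4$, and $\si$ acts on it as $-1$. If $\nu+Q$ is a generator, the untwisted modules give
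\[
V_Q^\pm\,,\qquad V_{2\nu+Q}^\pm\,,\qquad V_{\nu+Q}\,.
\]

For the twisted modules, write $T_s$ for the space on which $U_\be=s/16$, where $s=\pm1$. Then $c_\chi(\be/2)=-s$, and \eqref{free} forces $s=(-1)^{(\al|\la)}$. Modulo $\pi_+(Q)$, the weight $\la$ is $0$ or $\al_2/2$. So \eqref{l3} takes one of the forms
\begin{align*}
&\bigl(V_{L_+}\otimes V_{\ZZ\be}^{T_{1},\pm}\bigr)\oplus\bigl(V_{\frac\al2+L_+}\otimes V_{\ZZ\be}^{T_{1},\mp}\bigr)\,,\\
&\bigl(V_{\frac{\al_2}2+L_+}\otimes V_{\ZZ\be}^{T_{-1},\pm}\bigr)\oplus\bigl(V_{\frac{\al+\al_2}2+L_+}\otimes V_{\ZZ\be}^{T_{-1},\pm}\bigr)\,.
\end{align*}
The signs agree with those in \cite[Section 4.3]{BE}. The shift by $\al_2/2$ in the second line does not appear in the preprint version of \cite{BE}, but it is needed for the conformal weights of the two summands to agree modulo $\ZZ$.

\end{document}
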